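\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Usl}{U_q(\mathfrak{sl}_2)}
\newcommand{\AWB}{AW\!B}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\overline{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\qp}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf Structure of the Askey--Wilson braid algebra\\ and of its special quotient on any number of strands}
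\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Askey--Wilson braid algebra of spin $s$ is shown to be finite-dimensional and semisimple when $q$ is not a root of unity. Its quotient by the Casimir relation alone is the centralizer of $\Usl$ in three spin $s$ representations, as conjectured by Cramp\'e, Poulain d'Andecy, Vinet and Zaimi. Among the values of $q$ for which this presentation is defined, it fails exactly when $q^2$ has order $4s+1$. The algebra given by the same relations on $n$ strands is determined for generic $q$ and all $n$. For $s\geq 3/2$, it is the direct sum of the centralizer and of an explicit list of matrix algebras.
\end{abstract}

\section{Introduction}

The centralizer of $\Usl$ in a tensor power of its spin $s$ representation is a quotient of the braid group algebra \cite{LZ1}. For $s=1/2$, it is the Temperley--Lieb algebra \cite{Jim}. For $s=1$, it is a quotient of a Birman--Murakami--Wenzl algebra \cite{BW,Mur,LZ2}. Generators for arbitrary spins, with complete relations in special cases, are given in \cite{FP}. For three factors, presentations based on the Racah algebra and on the Askey--Wilson algebra of \cite{Zhe} were proposed in \cite{CPV,CVZ}.

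Cramp\'e, Poulain d'Andecy, Vinet and Zaimi \cite{CPVZ} brought the braid and Askey--Wilson relations together in the Askey--Wilson braid algebra. For $q$ an indeterminate, they proved that the three-fold centralizer is its quotient by two relations. The first fixes the Casimir element and the second involves an idempotent. They conjectured that the second is redundant, and checked this for $s\leq2$. They also asked whether the Askey--Wilson braid algebra is finite-dimensional, and what happens at roots of unity. Finally, they asked whether their relations define a finite-dimensional algebra on $n$ strands, and what its representations are.

\medskip
The purpose of this paper is to prove the conjecture and to answer these questions. We find that the Askey--Wilson braid algebra has one matrix block for each subinterval of $\{0,\dots,2s\}$, and that the Casimir relation selects the blocks of the centralizer. We then decide whether the shortened presentation holds for every complex $q$ at which it can be written down. On $n$ strands, for generic $q$ and $s\geq3/2$, the three-strand relations come very close to defining the centralizer. For $n\geq5$, the only other irreducible representations are Temperley--Lieb representations and, if $s$ is an integer, one character.

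The paper is organized as follows. Section \ref{sec:def} contains the definitions and the three main theorems. Section \ref{sec:cent} collects the known facts on the centralizer that we use. Three strands are treated in Section \ref{sec:three} and $n$ strands in Section \ref{sec:n}. Remaining questions are listed in Section \ref{sec:persp}. One computation on four strands is deferred to Appendix \ref{app}.

\section{The Askey--Wilson braid algebra and its special quotients}\label{sec:def}

Fix $s\in\mathbb{Z}_{>0}/2$ and put $N=2s$. We work over $\CC$. Let $q\in\CC^\times$, and let $\ell\leq\infty$ be the order of $q^2$. The case of an indeterminate is equivalent to that of a transcendental $q$. We write $[A,B]_q=qAB-q^{-1}BA$ and
\[
\{m\}=q^m-q^{-m},\quad \qp{m}=q^m+q^{-m},\quad [m]=\frac{\{m\}}{\{1\}},\quad
q_r=(-1)^rq^{r(r+1)},\quad \chi_r=\qp{2r+1}.
\]
Note that $\chi_r-\chi_p=\{r-p\}\{r+p+1\}$. The symbol $[a,b]$ denotes an interval of integers.

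We call $q$ \emph{admissible} if $q^2\neq1$, $\chi_s\neq0$ and $q_0,\dots,q_N$ are distinct. These conditions say that no denominator in the definitions below vanishes. They hold if $\ell=\infty$. Since $q_r=q_p$ when $r+p+1=\ell$, and $\chi_s=0$ when $\ell=2N+2$, an admissible $q$ satisfies
\begin{equation}\label{eq:ell}
\ell=2N+1\qquad\text{or}\qquad \ell\geq 2N+3 .
\end{equation}
In particular, $\chi_0,\dots,\chi_N$ are distinct. Throughout the paper, $q$ is admissible.

\subsection{Definitions}

Let $B_n$ be the braid group, with generators $\sigma_1,\dots,\sigma_{n-1}$. In the quotient of $\CC B_n$ by
\begin{equation}\label{eq:char}
\prod_{r=0}^N(\sigma_i-q_r)=0,
\end{equation}
we set
\[
e_i^{(r)}=\prod_{p\neq r}\frac{\sigma_i-q_p}{q_r-q_p},\qquad g_i=\sum_{r=0}^N\chi_re_i^{(r)},\qquad g_{13}=\sigma_1g_2\sigma_1^{-1}.
\]
Each of $\sigma_i$ and $g_i$ is a polynomial in the other.

\begin{defi}[\cite{CPVZ}]
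The Askey--Wilson braid algebra $\AWB$ is the quotient of $\CC B_3$ by \eqref{eq:char} and by the requirement that $\omega:=\{1\}^{-1}[g_1,g_2]_q+\chi_0g_{13}$ be central.
\end{defi}

Conjugation by $\sigma_1\sigma_2$ permutes $g_1,g_2,g_{13}$ cyclically. Hence the Askey--Wilson relations
\begin{equation}\label{eq:AW}
[g_1,g_2]_q+\{2\}g_{13}=[g_2,g_{13}]_q+\{2\}g_1=[g_{13},g_1]_q+\{2\}g_2=\{1\}\omega
\end{equation}
hold in $\AWB$, and their Casimir element
\begin{equation}\label{eq:Om}
\Omega=\omega(qg_1+q^{-1}g_2+qg_{13})-q^2g_1^2-q^{-2}g_2^2-q^2g_{13}^2-qg_1g_2g_{13}
\end{equation}
is central \cite{Zhe,CPVZ}. Define $\kappa$ by $\omega=\chi_s(\kappa+\chi_s)$. The two relations added in \cite[Theorem 2.2]{CPVZ} are
\begin{align}
&\Omega=\kappa(\kappa+\chi_s^3)+3\chi_s^2-\chi_0^2,\label{eq:special}\\
&e_1^{(0)}g_2e_1^{(0)}=\frac{\chi_s^2}{\chi_0}e_1^{(0)}.\label{eq:extra}
\end{align}
We impose only the first one.

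\begin{defi}
Let $\A_3$ be the quotient of $\AWB$ by \eqref{eq:special}. For any $n$, let $\A_n$ be the quotient of $\CC B_n$ by \eqref{eq:char} and by the relations of $\A_3$ for each pair $(\sigma_i,\sigma_{i+1})$.
\end{defi}

\subsection{Main results}

Let $V_j$ be the spin $j$ module of $\Usl$ and let $Z_n=\End_{\Usl}(V_s^{\otimes n})$. At a root of unity, $\Usl$ means Lusztig's algebra with divided powers and $V_j$ is the Weyl module. The $R$-matrix gives a homomorphism $\pi_n:\A_n\to Z_n$, recalled in Section \ref{sec:cent}.

\begin{thm}\label{thm:AWB}
Suppose that $q$ is not a root of unity. Then
\[
\AWB\cong\bigoplus_{0\leq a\leq b\leq N}\End(M_{[a,b]}),\qquad \dim \AWB=\frac{(N+1)(N+2)^2(N+3)}{12},
\]
where $M_{[a,b]}$ has dimension $b-a+1$ and the eigenvalues of $\sigma_1$ on it are $q_a,\dots,q_b$.
\end{thm}

\begin{thm}\label{thm:three}
Let $q$ be admissible. The map $\pi_3:\A_3\to Z_3$ is an isomorphism if and only if $\ell\neq4s+1$. This condition is also necessary and sufficient for \eqref{eq:extra} to hold in $\A_3$.
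\end{thm}

For $\ell=\infty$, Theorem \ref{thm:three} proves the conjecture in \cite[Remark 2.3]{CPVZ}.

To state the result on $n$ strands, suppose that $\ell=\infty$ and $s\geq3/2$. The \emph{standard modules} are the nonzero spaces $W^n_J=\Hom_{\Usl}(V_J,V_s^{\otimes n})$. We abbreviate $W_j=W_j^3$. We also need the following representations of braid groups.
\begin{itemize}
\item $F_j$ is the pull-back of $W_j$ by the homomorphism $B_4\to B_3$ which fixes $\sigma_1,\sigma_2$ and sends $\sigma_3$ to $\sigma_1$.
\item $T^n_m$, for $0\leq m\leq n/2$, is the simple module with $n-2m$ through-strands of the Temperley--Lieb algebra $TL_n$ with loop value $q^N+q^{-N}$. It has dimension $\binom nm-\binom n{m-1}$. In terms of the usual generators $U_i$, the braid $\sigma_i$ acts as $q_N(1-q^{-N}U_i)$.
\item $L^n$, defined when $s$ is an integer, is the character $\sigma_i\mapsto q_s$.
\end{itemize}

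\begin{thm}\label{thm:n}
Let $q$ be transcendental. Then $\A_n$ is finite-dimensional for all $s$ and $n$. For $s\geq3/2$ it is semisimple, and
\begin{align}
\A_4&\cong Z_4\oplus\bigoplus_{j\neq s,\,3s}\End(F_j),\label{eq:A4}\\
\A_n&\cong Z_n\oplus\bigoplus_{2\leq m\leq n/2}\End(T^n_m)\oplus\End(L^n)\qquad(n\geq5).\label{eq:An}
\end{align}
Here $j$ runs over the spins occurring in $V_s^{\otimes3}$, and the summand $\End(L^n)$ is omitted if $s$ is not an integer.
\end{thm}

The two remaining spins are classical. By Theorem \ref{thm:three} and \cite[Section 4.4]{CPVZ}, $\A_n$ is the Temperley--Lieb algebra for $s=1/2$ and the algebra $BMW_n(q^2,q^4)$ for $s=1$, since both are defined by relations on three strands.

The proof of Theorem \ref{thm:n} also shows that, with one auxiliary strand, the three-strand relations produce every relation of the centralizer.

\begin{coro}\label{cor}
Let $q$ be transcendental and $s\geq3/2$. An element $x\in\A_n$ acts as zero on $V_s^{\otimes n}$ if and only if $xe_n^{(0)}=0$ in $\A_{n+1}$.
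\end{coro}

\section{Centralizer of $\Usl$}\label{sec:cent}

Normalize the Casimir element of $\Usl$ so that it acts on $V_j$ by $\chi_j$. By \eqref{eq:ell}, $V_s^{\otimes2}$ is the direct sum of the simple modules $V_0,\dots,V_N$. Let $E^{(r)}$ be the projector on $V_r$. By \cite[Proposition 3.1]{CPVZ}, the assignment
\[
\pi_n(\sigma_i)=\sum_{r=0}^Nq_rE^{(r)}_{i,i+1}
\]
defines a homomorphism $\A_n\to Z_n$. Moreover, $\pi_3(\kappa)$ is the action of the Casimir element on $V_s^{\otimes3}$, and \eqref{eq:extra} holds in the image. These are matrix identities, proved there for an indeterminate $q$. They specialize to every admissible $q$, because $E^{(r)}$ is a polynomial in the Casimir element with denominators $\chi_r-\chi_p$.

Suppose that $\ell=\infty$. Then $Z_n=\bigoplus_J\End(W_J^n)$, and $\pi_n$ is surjective (see \cite[Theorem 7.5]{LZ1} for generic $q$, and \cite{FP}). The Clebsch--Gordan rule gives the restriction
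\begin{equation}\label{eq:branch}
W^{n+1}_J\big|_{B_n}\cong\bigoplus_{J'=|J-s|}^{J+s}W^n_{J'},
\end{equation}
where some summands may be zero. It also shows that, for $n\geq3$ and $0\leq r\leq N$, the least $p$ such that $e_1^{(p)}$ is nonzero on $W^n_{(n-2)s+r}$ is $r$. On $W_j$, the eigenvalues of $\sigma_1$ are simple, and they are the $q_r$ with $r$ in the interval $I_j$ given by
\begin{equation}\label{eq:Ij}
I_{s+a}=[a,N]\quad(0\leq a\leq N),\qquad I_{s-a}=[a,N-a]\quad(0\leq a\leq s).
\end{equation}
The full twist $\Theta_n=(\sigma_1\cdots\sigma_{n-1})^n$ is central in $B_n$. Its eigenvalues come from the ribbon element (see \emph{e.g.}\ \cite{LR}). It acts on $W_J^n$ by
\begin{equation}\label{eq:twist}
\theta_n(J)=q^{2J(J+1)+2n(n-2)s(s+1)}=q_N^{n(n-1)}q^{-2k(nN+1-k)},\qquad k=ns-J.
\end{equation}
The same formula for spin $1/2$ and parameter $q^N$ shows that
\begin{equation}\label{eq:twistTL}
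\Theta_n=q_N^{n(n-1)}q^{-2Nm(n+1-m)}\quad\text{on } T^n_m .
\end{equation}

At an admissible root of unity, $V_s^{\otimes 3}$ is a tilting module, so $\dim Z_3$ is the sum of the squares of its Weyl multiplicities \cite{AST}. Thus for all admissible $q$,
\begin{equation}\label{eq:dimZ}
\dim Z_3=\sum_j|I_j|^2 .
\end{equation}

\section{Isomorphism with the centralizer on three strands}\label{sec:three}

We assume that $2N+3\leq\ell\leq\infty$, except in Subsection \ref{sec:fail}. In this section, we write $e_r=e_1^{(r)}$, with $e_{-1}=e_{N+1}=0$.

\subsection{Finite-dimensionality}

We follow the path calculus of \cite[Section 4]{CPVZ}, but we keep $\omega$ and $\Omega$ independent. Let $\cR$ be the central subalgebra of $\AWB$ that they generate. Set
\[
P(Y)=(Y+2)\bigl(Y^2-\omega Y+\Omega+\{1\}^2\bigr)-\omega^2,\qquad y_r=\qp{2r},\qquad \lambda_r=\qp{r}^2\{2r-1\}\{2r+1\}.
\]
The numbers $y_0,\dots,y_{N+1}$ are distinct and different from $-2$, and $\lambda_r\neq0$ for $1\leq r\leq N$.

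\begin{prop}\label{prop:path}
In $\AWB$, for $0\leq a,c\leq N$,
\begin{align}
&e_ag_2e_c=0\quad\text{if }|a-c|>1, &&\qp{a}\qp{a+1}\,e_ag_2e_a=\omega e_a,\label{eq:tri}\\
&\lambda_a\,e_ag_2e_{a-1}g_2e_a=P(y_a)e_a, &&\lambda_{a+1}\,e_ag_2e_{a+1}g_2e_a=P(y_{a+1})e_a.\label{eq:loop}
\end{align}
\end{prop}

\begin{proof}
Multiply the first and third relations in \eqref{eq:AW} by $e_a$ on the left and $e_c$ on the right. For $a\neq c$, eliminating $e_ag_{13}e_c$ gives $(\chi_a-\chi_{c-1})(\chi_a-\chi_{c+1})e_ag_2e_c=0$. The scalar is nonzero if $|a-c|>1$. For $a=c$, use $\chi_0+\chi_a=\qp a\qp{a+1}$. This proves \eqref{eq:tri}.

Put $\tau=\omega/(\chi_0+\chi_a)$ and $X^\pm=e_ag_2e_{a\pm1}g_2e_a$. Multiplying the second relation in \eqref{eq:AW} and equation \eqref{eq:Om} by $e_a$ on both sides gives
\begin{align*}
[2a+3]X^+-[2a-1]X^-&=(\tau-\chi_0)(\tau-\chi_a)e_a,\\
q^{2a+1}\{2a+3\}X^+-q^{-2a-1}\{2a-1\}X^-&=\bigl(\Omega+q^2\chi_a^2-\omega(q\chi_a+\chi_0\tau)+(\qp2+q\chi_a)\tau^2\bigr)e_a .
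\end{align*}
Subtracting $\{1\}q^{2a+1}$ times the first equation from the second, we find
\[
\{2a-1\}\{2a+1\}X^-=\bigl(\Omega-\qp{a+1}^2\tau^2-y_a\omega+y_a^2+\{1\}^2\bigr)e_a=\qp a^{-2}P(y_a)e_a .
\]
Using the factor $\{1\}q^{-2a-1}$ instead gives the formula for $X^+$.
\end{proof}

Let $x_{ac}=e_ag_2^{|a-c|}e_c$. The algebra is spanned by the products $e_{r_0}g_2e_{r_1}\cdots g_2e_{r_k}$. Proposition \ref{prop:path} removes the flat steps and the turning points from the path $(r_0,\dots,r_k)$. Therefore
\begin{equation}\label{eq:corner}
e_a\,\AWB\,e_c=\cR\,x_{ac},\qquad x_{ac}x_{ca}=\prod_{\min(a,c)<r\leq\max(a,c)}\frac{P(y_r)}{\lambda_r}\;e_a .
\end{equation}

\begin{prop}
The algebra $\AWB$ is finite-dimensional.
\end{prop}

\begin{proof}
By \eqref{eq:loop}, $P(y_0)e_0=0$ and $P(y_{N+1})e_N=0$. By \eqref{eq:corner}, $e_a$ is then annihilated by both $\prod_{r=0}^aP(y_r)$ and $\prod_{r=a+1}^{N+1}P(y_r)$. As a polynomial in $\omega$ and $\Omega$, $P(y_r)/(y_r+2)$ equals $\Omega-\omega^2/(y_r+2)$ plus an affine function of $\omega$. These polynomials are irreducible and pairwise non-proportional. The two products are thus coprime in $\CC[\omega,\Omega]$, so they generate an ideal of finite codimension. We conclude with \eqref{eq:corner}.
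\end{proof}

\subsection{Simple modules and blocks}

Simple modules of this kind appear in the study of modular Leonard triples \cite{Cur} and of the universal Askey--Wilson algebra, where they are distinguished by traces \cite{Hua}. Here we also take traces over a local ring, which rules out nilpotent elements.

\begin{prop}\label{prop:simple}
Let $M$ be a simple $\AWB$-module.
\begin{enumerate}
\item[(i)] The set of $r$ with $e_rM\neq0$ is an interval $[a,b]$. These spaces $e_rM$ are lines, and $P(y_r)\neq0$ on $M$ for $a<r\leq b$.
\item[(ii)] The interval determines $M$, and on $M$,
\begin{equation}\label{eq:roots}
\omega=\qp a\qp{b+1}\qp{a+b+1},\qquad P(Y)=(Y-y_a)(Y-y_{b+1})(Y-y_{a+b+1}).
\end{equation}
\item[(iii)] Let $\eta$ be the primitive idempotent of $\cR$ which acts as $1$ on $M$. If no other simple module has the same polynomial $P$, then $\AWB\,\eta\cong\End(M)$.
\end{enumerate}
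\end{prop}

\begin{proof}
(i) The algebra $\cR$ acts on $M$ by scalars. A nonzero $e_rM$ is simple over $e_r\AWB e_r=\cR e_r$, so it is a line. If $e_rM$ and $e_tM$ are nonzero, then $x_{rt}x_{tr}\neq0$ on $M$ by simplicity. Now apply \eqref{eq:corner}.

(ii) By \eqref{eq:loop}, $P(y_a)=P(y_{b+1})=0$ on $M$. Since $g_1$ and $g_2$ are conjugate, they have the same trace. By \eqref{eq:tri}, this reads
\begin{equation}\label{eq:trace}
[b-a+1]\qp{a+b+1}=\sum_{r=a}^b\chi_r=\sum_{r=a}^b\frac{\omega}{\qp r\qp{r+1}}=\frac{[b-a+1]\,\omega}{\qp a\qp{b+1}} .
\end{equation}
This gives $\omega$, which can be rewritten as $2+y_a+y_{b+1}+y_{a+b+1}$. The roots of $P$ have sum $\omega-2$, so the third root is $y_{a+b+1}$. If $w$ spans $e_aM$, Proposition \ref{prop:path} now determines the action on the basis $(x_{ra}w)$.

(iii) The only simple module of $\AWB\,\eta$ is $M$, so the idempotents $e_r\eta$ with $r\notin[a,b]$ vanish. For $a<r\leq b$, $P(y_r)\eta$ is a unit of the local ring $\cR\eta$. By \eqref{eq:corner}, $\AWB\,e_a\eta$ is then free over the commutative ring $\cR'=\cR e_a\eta$, with basis $(x_{ra}\eta)_{a\leq r\leq b}$. Taking traces over $\cR'$, we see that \eqref{eq:trace} holds in $\cR'$. So $\omega$ is a scalar in $\cR'$. So is $\Omega$, because $P(y_a)e_a\eta=0$. Since $e_a\eta$ generates $\AWB\,\eta$ as an ideal, $\cR\eta=\CC\eta$. By \eqref{eq:corner}, $\dim \AWB\,\eta\leq(\dim M)^2$.
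\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AWB}]
All the $y_r$ with $r\geq0$ are distinct, and $a<b+1\leq a+b+1$. Hence $P$ determines $[a,b]$. By Proposition \ref{prop:simple}, $\AWB$ is semisimple, with at most one block for each interval.

It remains to realize every interval. The trivial representation of $B_3$ gives $[0,0]$. Let $b\geq1$. The definition of $\omega$ does not involve the spin, so the modules $W_j$ for the spin $b/2\leq s$ are $\AWB$-modules. For $j=a+b/2$, the eigenvalues of $\sigma_1$ are $q_a,\dots,q_b$, and $\omega,\Omega$ are scalars. All simple summands have the same $P$, hence are isomorphic. As the eigenvalues of $\sigma_1$ are simple, there is only one summand. Finally, $\dim\AWB=\sum_{d=1}^{N+1}(N+2-d)d^2$.
\end{proof}

\subsection{The special quotient}

We prove Theorem \ref{thm:three} for $\ell\geq2N+3$. Since $y_{N+1}=\chi_s^2-2$, we have
\[
P(y_{N+1})=\chi_s^2\bigl(\Omega-\kappa(\kappa+\chi_s^3)-3\chi_s^2+\chi_0^2\bigr).
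\]
Thus $\A_3$ is the quotient of $\AWB$ by $P(y_{N+1})=0$. Eliminating $\Omega$ gives, in $\A_3$,
\begin{equation}\label{eq:Pspecial}
P(y_r)=(y_r-y_{N+1})(\kappa-\chi_{s-r})(\kappa-\chi_{s+r}).
\end{equation}
Call a pair of integers $(u,v)$ \emph{linked} if $u<v\leq N$ and $u+v=\ell-N-1$. This forces $u\geq2$. Two spins $j<j'$ occurring in $V_s^{\otimes3}$ satisfy $\chi_j=\chi_{j'}$ exactly when $(j-s,j'-s)$ is linked.

By \eqref{eq:roots}, the interval of a simple $\A_3$-module satisfies $b=N$, or $a+b=N$, or $a+b+N+2=\ell$. So either it is $I_j$ and $\kappa=\chi_j$, or it is $[u,v-1]$ for a linked pair and $\kappa=\chi_{s+u}$. Let $\eta\in\CC[\kappa]$ be the projector on the generalized eigenspace of $\chi_j$. We have $\pi_3(\eta)\neq0$, because $\chi_j$ is an eigenvalue of the Casimir element on $V_s^{\otimes3}$.

Suppose that $j-s$ belongs to no linked pair. By Proposition \ref{prop:simple}(iii), $\A_3\eta$ is a matrix algebra of size $|I_j|$, and so $\pi_3$ is injective on it. If $\ell=\infty$, this is the only case.

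Suppose now that $\chi_j=\chi_{s+u}=\chi_{s+v}$ with $(u,v)$ linked, and put $\nu=(\kappa-\chi_j)\eta$. The list of simple modules shows that $e_r\eta=0$ for $r<u$. By \eqref{eq:Pspecial}, $P(y_r)\eta$ is a unit of $\CC[\kappa]\eta$ for $1\leq r\leq N$, except for $r=u$ and $r=v$, where it is a unit times $\nu$. Equation \eqref{eq:loop} gives $\nu e_u=0$. Then \eqref{eq:corner} gives $\nu e_r=0$ for $r<v$, and $\nu^2=0$. Hence $\A_3\eta$ is spanned by the $|I_{s+u}|^2+|I_{s+v}|^2$ elements
\begin{equation}\label{eq:span}
x_{rt}\eta\quad(u\leq r,t\leq N),\qquad \nu x_{rt}\quad(v\leq r,t\leq N).
\end{equation}

Consider the weight space of $V_v\otimes V_s$ of weight $2(s+u)$. In the tensor basis, the Casimir element acts on it by a tridiagonal matrix. The entries next to the diagonal are nonzero, since both factors have dimension at most $\ell$. Its eigenspaces are therefore lines. Its eigenvalues are $\chi_{s+u},\dots,\chi_{s+v}$, and the first equals the last, so it has a nontrivial Jordan block. This means that $\pi_3(\nu e_v)\neq0$.

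Now $x_{vr}x_{rt}x_{tv}\eta$ is a unit times $e_v\eta$ if $r,t\geq v$, and a unit times $\nu e_v$ for the other $r,t\geq u$. Given a linear relation among the images of \eqref{eq:span}, multiply it by $x_{vr}$ on the left and $x_{tv}$ on the right. This shows that all its coefficients vanish.

Summing over $\eta$, we see that $\pi_3$ is injective and that $\dim\A_3=\sum_j|I_j|^2$. By \eqref{eq:dimZ}, $\pi_3$ is an isomorphism. In particular, \eqref{eq:extra} holds in $\A_3$.

\subsection{The order $4s+1$}\label{sec:fail}

Let $\zeta$ be an admissible value such that $\zeta^2$ has order $2N+1$. The first relation in \eqref{eq:AW} shows that \eqref{eq:extra} is equivalent to $(\kappa-\chi_s)e_0=0$. As \eqref{eq:extra} holds in $Z_3$, it suffices to construct a quotient of $\A_3$ at $q=\zeta$ in which it fails.

Let $q$ be an indeterminate, $\varpi=q-\zeta$ and $\cO=\CC[q]_{(\varpi)}$. The modules $M=M_{[0,N]}$ and $M'=M_{[0,N-1]}$ are defined over $\CC(q)$. By \eqref{eq:roots}, their polynomials $P$ are
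\[
(Y-y_0)(Y-y_{N+1})^2\qquad\text{and}\qquad(Y-y_0)(Y-y_N)^2 .
\]
Note that $y_{N+1}-y_N=\{1\}\{2N+1\}$ has a simple zero at $\zeta$. Let $\Lambda$ be the $\cO$-algebra generated by $\sigma_1,\sigma_2$ in $\End(M)\oplus\End(M')$. Up to units of $\cO$,
\[
\kappa-\chi_s=(0,\varpi),\qquad P(y_{N+1})=(0,\varpi^2).
\]
So $P(y_{N+1})\in\varpi\Lambda$, and $\Lambda/\varpi\Lambda$ is a quotient of $\A_3$ at $q=\zeta$.

The $\cO$-module $e_0\Lambda e_0$ is spanned by the paths from $0$ to $0$. By Proposition \ref{prop:path}, a path which avoids $N$ acts on the lines $e_0M$ and $e_0M'$ by elements of $\cO$ that are congruent modulo $\varpi$. A path through $N$ acts as zero on $M'$. On $M$ it acts by a multiple of $P(y_N)/\lambda_N$, which lies in $\varpi\cO$. Therefore $(0,e_0)\notin\Lambda$, that is, $(\kappa-\chi_s)e_0\notin\varpi\Lambda$. This completes the proof of Theorem \ref{thm:three}.

\section{The special quotient on $n$ strands}\label{sec:n}

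In this section and in Appendix \ref{app}, $q$ is transcendental. We identify $\A_3$ with $Z_3$. Let $\Pi_j\in\CC[\kappa]$ be the central idempotent of $W_j$, and let $\cE_i=\CC[\sigma_i]$. The following observations will be used repeatedly.

The pairs $(\sigma_i,\sigma_{i\pm1})$ are all conjugate in $B_n$. Hence a representation of $B_n$ is an $\A_n$-module as soon as its restriction to $B_3$ is a direct sum of modules $W_j$. Also, by \eqref{eq:tri}, $g_{i\pm1}$ is \emph{tridiagonal for $\sigma_i$}, meaning that $e_i^{(a)}g_{i\pm1}e_i^{(c)}=0$ for $|a-c|>1$.

On $W_j$, $g_1$ is diagonal and $g_2$ is an irreducible tridiagonal matrix, by Proposition \ref{prop:simple}(i). After rescaling the basis, both are symmetric. So the reversal of braid words induces an anti-automorphism $*$ of $\A_n$ which fixes each $\Pi_j$. Exchanging the two generators, we also see that if $I_j=[a,b]$ and $w$ spans $e_2^{(a)}W_j$, then
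\begin{equation}\label{eq:Leonard}
\{Q(g_1)w\ |\ \deg Q\leq m\}=\bigoplus_{p\leq a+m}e_2^{(p)}W_j .
\end{equation}
In particular, $W_j=\cE_1w$, and $e_1^{(p)}w\neq0$ for every $p\in I_j$.

\subsection{Finite-dimensionality}

The first statement below is a Yang--Baxter relation in the sense of Liu \cite{Liu}.

\begin{prop}\label{prop:YB}
We have $\A_3=\cE_1\cE_2\cE_1$. For all $n$, $\A_{n+1}=\A_n\cE_n\A_n$, and $\A_n$ is finite-dimensional.
\end{prop}

\begin{proof}
We use the recoupling calculus of \cite{KL}. The elements of $Z_3$ are diagrams in a disc with six boundary points of spin $s$. Group these points in three pairs: the upper ends of strands $1$ and $2$, the two ends of strand $3$, and the lower ends of strands $1$ and $2$. Fuse the pairs into spins $a,k,c\in[0,N]$ and join these at a trivalent vertex. The triples that satisfy the triangle inequalities give a basis of $Z_3$.

Let $H_k\in\cE_2$ be the diagram in which a horizontal edge of spin $k$ joins strands $2$ and $3$. Up to normalization, $e_1^{(a)}H_ke_1^{(c)}$ is the basis diagram with its central vertex replaced by a triangle of spin $s$. It is therefore the basis diagram times a nonzero multiple of the Racah sum
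\begin{equation}\label{eq:Racah}
\sum_{t=\max\alpha_i}^{\min\beta_i}\frac{(-1)^t[t+1]!}{\prod_{i=1}^4[t-\alpha_i]!\prod_{i=1}^3[\beta_i-t]!},
\end{equation}
where $\alpha=(a+k+c,\,N+a,\,N+k,\,N+c)$ and $\beta=(N+a+k,\,N+a+c,\,N+k+c)$. The range of summation is not empty. We compare degrees in $q$, as in \cite{GV}. With $S=\sum\alpha_i=\sum\beta_i$, the ratio of term $t+1$ to term $t$ has degree $2S-6t-2$. This is positive, since $t+1\leq S/3$. The last term thus has strictly the largest degree, and the sum is not zero. Hence $\A_3=\cE_1\cE_2\cE_1$.

If $\A_n=\A_{n-1}\cE_{n-1}\A_{n-1}$, then
\[
\cE_n\A_n\cE_n=\A_{n-1}\,\cE_n\cE_{n-1}\cE_n\,\A_{n-1}\subset\A_n\cE_n\A_n .
\]
So $\A_n\cE_n\A_n$ is a subalgebra containing the generators. The result follows by induction.
\end{proof}

The next proposition is a form of the Jones basic construction \cite{Jon,BW}, applied to the lowest surviving idempotent. For a quotient $\cC$ of $\A_{n+1}$, we write $\cC_m$ for the image of $\A_m$.

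\begin{prop}\label{prop:basic}
Let $n\geq2$ and let $\cC$ be a quotient of $\A_{n+1}$ in which $e_1^{(p)}=0$ for all $p<r$. Put $e=e_n^{(r)}$ and let $\kappa'$ be the element $\kappa$ built from $(\sigma_{n-1},\sigma_n)$. Then $e\cC e$ is generated by $\cC_{n-1}e$ and $\kappa'e$. If $\kappa'e\in\CC e$, then
\[
\cC e=\cC_ne,\qquad e\cC e=\cC_{n-1}e,\qquad \cC e\cC=\cC_ne\cC_n .
\]
\end{prop}

\begin{proof}
Let $\cB$ be generated by $\cC_{n-1}e$ and $\kappa'e$, and let $\cD$ be generated by $\sigma_{n-1}$ and $\sigma_n$. If $e$ is nonzero on a block of $\cD$, the interval of this block starts at $r$. By \eqref{eq:Leonard}, $\cD e=\cE_{n-1}\CC[\kappa']e$ and $e\cD e=\CC[\kappa']e$. Proposition \ref{prop:YB} gives
\[
\cC_n\cB=\cC_{n-1}\cE_{n-1}\cB=\cC_{n-1}\cD\cB .
\]
This space is stable under $\cC_n$ and $\sigma_n$, so it equals $\cC e$. Multiplying by $e$ on the left gives $e\cC e=\cB$. The same argument applies to $e\cC$.
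\end{proof}

\subsection{Four strands}

From now on, $N\geq3$. Put
\[
d_j=q^{2j(j+1)},\qquad D=\sum_jd_j\Pi_j,\qquad z=(D\sigma_3)^2\sigma_1^{-2}.
\]
By \eqref{eq:twist}, $D$ is proportional to $\Theta_3$. Since $\Theta_4=(\Theta_3\sigma_3)^2\sigma_1^{-2}$, the element $z$ is central in $\A_4$. By \eqref{eq:tri}, $\omega=\sum_a\qp a\qp{a+1}e_1^{(a)}g_2e_1^{(a)}$, so $\kappa$ is tridiagonal for $\sigma_3$. As in the construction of seminormal representations \cite{LR}, the full twist controls the spaces on which $D$ has two eigenvalues.

\begin{prop}\label{prop:two}
Let $M$ be an $\A_4$-module. Let $X\subset e_1^{(a)}(\Pi_j+\Pi_{j'})M$, with $j\neq j'$, be a subspace stable under $D$ and $\sigma_3$. Then on $X$,
\begin{equation}\label{eq:two}
d_jd_{j'}\,\sigma_3D\sigma_3+q_a^2zD=q_a^2z(d_j+d_{j'}).
\end{equation}
If $c\neq c'$ and $e_3^{(c)}De_3^{(c')}X\neq0$, then $\{c,c'\}=\{m-1,m\}$ for some $m$, and $z$ acts on this space by $d_jd_{j'}q^{2m^2}q_a^{-2}$.
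\end{prop}

\begin{proof}
On $X$, $\sigma_3D\sigma_3=q_a^2zD^{-1}$ and $d_jd_{j'}D^{-1}=d_j+d_{j'}-D$. This gives \eqref{eq:two}. Moreover, $D$ is an affine function of $\kappa$ on $X$, so it is tridiagonal for $\sigma_3$ there. Multiply \eqref{eq:two} by $e_3^{(c)}$ and $e_3^{(c')}$, and use $q_{m-1}q_m=-q^{2m^2}$.
\end{proof}

Let $\bA_n$ be the quotient of $\A_n$ by $e_1^{(0)}$, or equivalently by $\Pi_s$. In this quotient, the two families of intervals in \eqref{eq:Ij} do not interact.

\begin{prop}\label{prop:sep}
The idempotent $\sum_{j<s}\Pi_j$ is central in $\bA_n$ for all $n\geq3$.
\end{prop}

The proof is given in Appendix \ref{app}. For $r\geq1$, let $\A_n^{\pm,r}$ be the quotient of $\A_n$ by the $\Pi_j$ with $\pm(j-s)<r$. By Proposition \ref{prop:sep} and \eqref{eq:Ij},
\begin{equation}\label{eq:filt}
\bA_n=\A_n^{+,1}\oplus\A_n^{-,1},\qquad \A_n^{\pm,r+1}=\A_n^{\pm,r}/(e_1^{(r)}).
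\end{equation}
These algebras vanish for large $r$. In $\A_n^{\pm,r}$, we have $e_1^{(p)}=0$ for $p<r$ and $\kappa e_1^{(r)}=\chi_{s\pm r}e_1^{(r)}$. So all of Proposition \ref{prop:basic} applies to these algebras.

\begin{prop}\label{prop:pairs}
In $\A_4^{+,r}$, $e_1^{(r)}e_3^{(c)}=0$ unless $c=r$ or $c=N$. In $\A_4^{-,r}$, it vanishes unless $c=r$.
\end{prop}

\begin{proof}
Let $c>r$ and suppose that this idempotent is nonzero. Then it is nonzero on some simple module $M$. By Proposition \ref{prop:basic}, with the order of the strands reversed, $e_1^{(r)}M$ is simple over $\cE_3$. So it is a line on which $\sigma_3=q_c$. With $j=s\pm r$, it follows that
\begin{equation}\label{eq:z}
z=d_j^2q_c^2q_r^{-2}\quad\text{on }M .
\end{equation}
All intervals occurring in $M$ are contained in $I_j$. Hence $c\in I_j$, and so $r+1\in I_j$.

Let $X=e_1^{(r+1)}M$. Only the spins $j$ and $j'=j\pm1$ can occur in $X$. By \eqref{eq:loop}, $\Pi_j$ acts on $X$ as a nonzero multiple of $e_1^{(r+1)}g_2e_1^{(r)}g_2e_1^{(r+1)}$. It has rank one, and $e_3^{(p)}\Pi_je_3^{(p')}X=0$ unless $p,p'\in[c-1,c+1]$.

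Suppose that $\Pi_j$ commutes with $\sigma_3$ on $X$. Then $\sigma_3=q_p$ on the line $\Pi_jX$, for some $p\leq c+1$, and $z=d_j^2q_p^2q_{r+1}^{-2}$. Comparing with \eqref{eq:z}, we get $p(p+1)-c(c+1)=2(r+1)$. This forces $p=c+1$ and $c=r$, a contradiction.

So Proposition \ref{prop:two} applies with $m=c$ or $m=c+1$. Comparing with \eqref{eq:z} again,
\[
c(c+1)-m^2=j'(j'+1)-j(j+1)-2(r+1).
\]
The left side is $c$ or $-c-1$. The right side is $N$ for the sign $+$, and $-N-2$ for the sign $-$. As $c\leq N$, the sign is $+$ and $c=N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:n}}

\paragraph{The listed modules.}
The algebra $\A_3^{+,N-1}$ has the two blocks $[N,N]$ and $[N-1,N]$. It is the Hecke algebra with eigenvalues $q_N,q_{N-1}$, with the block of the character $q_{N-1}$ removed. Hence $\A_n^{+,N-1}=TL_n$. Recall that $T^{n+1}_m$ restricts to $T^n_m\oplus T^n_{m-1}$, where undefined terms are omitted. We have
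\[
T_0^n=W^n_{ns},\qquad T_1^n=W^n_{ns-1},\qquad T^4_2=F_{3s-1},\qquad L^4=F_0 .
\]
We call \emph{extra modules} the $F_j$, $T^n_m$ and $L^n$ which appear in \eqref{eq:A4} and \eqref{eq:An}. They are simple, pairwise non-isomorphic $\A_n$-modules. They are self-dual for $*$ and are annihilated by $e_1^{(0)}$.

By \eqref{eq:branch}, $W_J^4$ has a simple restriction only for $J=0$ and $J=4s$, and these restrictions are $W_s$ and $W_{3s}$. So the extra modules of $\A_4$ are not standard. For $n\geq5$, each extra module contains $T_2^4$ or $L^4$, so it is not standard either. Thus $\A_n$ surjects on the right side of \eqref{eq:A4} or \eqref{eq:An}, and it suffices to bound its dimension.

We argue by induction. For $m\leq3$, we have $\A_m=Z_m$. Let $n\geq3$ and assume the result up to $n$. We bound separately $\bA_{n+1}$ and the ideal generated by $e_n^{(0)}$.

\paragraph{The quotient $\bA_{n+1}$.}
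By \eqref{eq:filt}, $\dim\bA_{n+1}$ is the sum of the dimensions of the ideals $\cC e\cC=\cC_ne\cC_n$, where $\cC=\A_{n+1}^{\pm,r}$ and $e=e_n^{(r)}$. Since $\cC_n$ is semisimple, any idempotent $\rho\in\cC_{n-1}$ satisfies
\begin{equation}\label{eq:bound}
\dim\cC_n\rho e\,\cC_n\leq(\dim\cC_n\rho)^2 .
\end{equation}

Let $n=3$. By Proposition \ref{prop:pairs} with the strands reversed, $e$ is the sum of the $e_1^{(c)}e$ with $c=r$ or, for the sign $+$, $c=N$. For $c=r$, we have $\dim\cC_3e_1^{(r)}\leq\dim W_{s\pm r}=\dim F_{s\pm r}$. For $c=N$, we have
\[
\dim\cC_3e_1^{(N)}\leq\sum_{j\geq s+r}\dim W_j=\dim W^4_{N+r}.
\]
The two cases coincide when $r=N$, where $F_{3s}=W^4_{4s}$.

Let $n\geq4$. The algebra $\cC_{n-1}e$ is a quotient of $\A_{n-1}^{\pm,r}$, and $n-1\geq3$. By Proposition \ref{prop:pairs} for the last four strands, $\sigma_{n-2}$ has no eigenvalue in it other than $q_r$ and, for the sign $+$, $q_N$. The same holds for its conjugate $\sigma_1$. This restricts the intervals $I_j$ with $\Pi_je\neq0$.

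For the sign $-$, the only possible interval is $[r,r]$. So $e=0$ unless $r=s$. It follows that $\A_{n+1}^{-,1}$ is $\End(L^{n+1})$ if $s$ is an integer, and zero otherwise.

For the sign $+$ and $r\leq N-2$, the only possible interval is $[N,N]$. So $e=\rho e$, where $\rho$ is the central idempotent of the character $T^{n-1}_0$. No extra module of $\A_n$ contains this character. The standard $\cC_n$-modules which contain it have spin $J\geq(n-2)s+r$, and they contain it once. By \eqref{eq:branch},
\[
\dim\cC_n\rho\leq\sum_{J=(n-2)s+r}^{ns}\dim W^n_J=\dim W^{n+1}_{(n-1)s+r}.
\]
What remains is $\A_{n+1}^{+,N-1}=TL_{n+1}$.

In all cases, \eqref{eq:bound} shows that $\dim\bA_{n+1}$ is at most the sum of the squared dimensions of the extra modules and of the $W_J^{n+1}$ with $J>(n-1)s$.

\paragraph{The ideal generated by $e_n^{(0)}$.}
Put $e=e_n^{(0)}$ and $\cK_m=\ker\pi_m$. For $m\leq n$, $\cK_m$ is the sum of the blocks of the extra modules. Proposition \ref{prop:basic} applies to $\A_{n+1}$ with $r=0$, since $\kappa'e=\chi_se$. We claim that
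\begin{equation}\label{eq:Ke}
\cK_ne=0\quad\text{in }\A_{n+1}.
\end{equation}
This is clear for $n=3$, so let $n\geq4$ and $\cN=\cK_ne$. The invariant vector of $V_s^{\otimes2}$ is a nondegenerate tensor. Hence, for $x\in\A_n$,
\begin{equation}\label{eq:nondeg}
\pi_{n+1}(xe)=0\iff\pi_n(x)=0 .
\end{equation}
As $\A_{n+1}e=\A_ne$, we get $\cN=\cK_{n+1}\cap\A_{n+1}e$, which is a left ideal of $\A_{n+1}$. It is annihilated by $e_1^{(0)}$, and so by its conjugate $e$. Therefore $\pi_{n+1}$ is injective on $e\A_{n+1}e$. In particular, if $\rho_J\in\A_{n-1}$ is the central idempotent of $W_J^{n-1}$, then
\[
e=\sum_J\rho_Je,\qquad \Theta_{n+1}\rho_Je=\theta_{n+1}(J)\rho_Je .
\]
Suppose that $\cN\rho_J=\cK_n\rho_Je$ is nonzero. It is an $\A_{n+1}$-module on which $\Theta_{n+1}=\theta_{n+1}(J)$. Over $\A_n$, it is a sum of extra modules which contain $W^{n-1}_J$.

If $n=4$, these are copies of $F_J$, so $\sigma_1=\sigma_3$ on $\cN\rho_J$. Then $\sigma_4$ commutes with $\sigma_3$, and the braid relation gives $\sigma_4=\sigma_3$. In the same way, $\sigma_2=\sigma_3$. So $W_J$ is one-dimensional. As $J\neq3s$, we get $J=0$ and $\sigma_i=q_s$. Thus $\Theta_5=q^{20s(s+1)}$, whereas $\theta_5(0)=q^{30s(s+1)}$.

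If $n\geq5$, the only extra module which contains a standard $\A_{n-1}$-module is $T^n_2$, and $J=(n-1)s-1$. So $\cN\rho_J$ is a $TL_{n+1}$-module which contains $T_2^{n+1}$ or $T_3^{n+1}$. By \eqref{eq:twist} and \eqref{eq:twistTL}, $n(N+1)$ must equal $2n$ or $3(n-1)$. This is impossible, and \eqref{eq:Ke} follows.

Applying $*$, we also have $e\cK_n=0$. So $\A_{n+1}e\A_{n+1}=\A_ne\A_n$ is a quotient of the space $Z_n\otimes_{Z_{n-1}}Z_n$. By \eqref{eq:branch}, the module induced from $W_J^{n-1}$ to $Z_n$ has the same dimension as $W_J^{n+1}$. Hence
\[
\dim\A_{n+1}e\A_{n+1}\leq\sum_{J\leq(n-1)s}(\dim W_J^{n+1})^2 .
\]
Adding the two bounds proves Theorem \ref{thm:n}. Corollary \ref{cor} follows from \eqref{eq:Ke} and \eqref{eq:nondeg}.

\begin{rem}
Transcendence was needed only to see that the sums \eqref{eq:Racah} are nonzero. Every other step holds when $q$ is not a root of unity. So \eqref{eq:A4} and \eqref{eq:An} hold for all such $q$ outside a finite set, which depends on $s$ but not on $n$.
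\end{rem}

\section{Perspectives}\label{sec:persp}

Theorem \ref{thm:three} covers all the values of $q$ for which the presentation of \cite{CPVZ} is defined. The other roots of unity call for a different choice of generators, and we have not treated them. For $n\geq4$, we have not determined $\A_n$ at roots of unity, nor at the zeros of \eqref{eq:Racah}. One may also impose only the relations of $\AWB$ on $n$ strands. We do not know whether this algebra is always finite-dimensional. By Theorem \ref{thm:AWB}, the space $e_1^{(a)}\AWB e_1^{(a)}$ has dimension $(a+1)(N+1-a)$, so the analogue of Proposition \ref{prop:YB} fails for $s\geq1$.

\appendix

\section{Proof of Proposition \ref{prop:sep}}\label{app}

We work in $\bA_4$, where $\Pi_s=0$, and we set $\Pi_j=0$ for $j<0$. Let
\[
G=\Pi_{s+1}g_3\Pi_{s-1},\qquad G^*=\Pi_{s-1}g_3\Pi_{s+1}.
\]
We first show that these are the only components of $g_3$ which can join the two families of intervals. We then show that they vanish.

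\paragraph{Step 1: the components of $g_3$.}
We claim the following.
\begin{enumerate}
\item[(a)] $\Pi_{j'}g_3\Pi_j=0$ unless $|j-j'|\leq1$ or $\{j,j'\}=\{s-1,s+1\}$.
\item[(b)] $G$, $Ge_1^{(1)}$ and $Ge_1^{(2)}$ generate the same two-sided ideal. The same holds with $G^*$ in place of $G$.
\end{enumerate}
Decompose any $\bA_4$-module as a direct sum of modules $W_j$. Let $f:W_j\to W_{j'}$ be a nonzero matrix block of $g_3$. It commutes with $\sigma_1$ and is tridiagonal for $\sigma_2$. Write $I_j=[a,b]$ and $I_{j'}=[a',b']$, with $a,a'\geq1$. Let $w$ and $w'$ span $e_2^{(a)}W_j$ and $e_2^{(a')}W_{j'}$.

Since $W_j=\cE_1w$, the vector $f(w)$ is nonzero. It lies in $\bigoplus_{p\leq a+1}e_2^{(p)}W_{j'}$. By \eqref{eq:Leonard}, $f(w)=Q(g_1)w'$ for a nonzero polynomial $Q$ of degree at most $a+1-a'$. Since $e_1^{(p)}f(w)=Q(\chi_p)e_1^{(p)}w'$, we obtain
\begin{equation}\label{eq:count}
\#\{p\in I_{j'}\ |\ e_1^{(p)}f=0\}\leq a+1-a' .
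\end{equation}
In particular, $a'\leq a+1$. Using $*$, this proves (a) when $j$ and $j'$ lie on the same side of $s$.

Let $j<s<j'$, so that $b=N-a$ and $b'=N$. The set in \eqref{eq:count} contains $I_{j'}\setminus I_j$, and hence $N$. So $a'\leq a$, and $|I_{j'}\setminus I_j|=2a-a'$. Now \eqref{eq:count} forces $a=a'=1$. It also shows that $fe_1^{(p)}\neq0$ for $1\leq p\leq N-1$. As $N\geq3$, a module annihilated by $Ge_1^{(1)}$ or $Ge_1^{(2)}$ is annihilated by $G$. Applying $*$ completes the proof of (a) and (b).

\paragraph{Step 2: two vanishing products.}
We show that
\begin{equation}\label{eq:vanish}
\Pi_{s+2}\,g_3\,G=0,\qquad \Pi_{s-2}\,g_3\,G^*=0 .
\end{equation}
Note that
\begin{equation}\label{eq:chi}
q\chi_{c+1}-q^{-1}\chi_c=\{2\}q^{2c+2},\qquad q\chi_c-q^{-1}\chi_{c+1}=\{2\}q^{-2c-2}.
\end{equation}
The element $\gamma=\sum_c(\chi_0+\chi_c)e_3^{(c)}\kappa e_3^{(c)}$ commutes with $g_3$. Since $\kappa$ is tridiagonal for $\sigma_3$, \eqref{eq:chi} gives
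\[
\{1\}\gamma=[g_3,\kappa]_q+\{2\}\sigma_3\kappa\sigma_3^{-1}=[\kappa,g_3]_q+\{2\}\sigma_3^{-1}\kappa\sigma_3 .
\]
The element $\sigma_3D\sigma_3=z\sigma_1^2D^{-1}$ commutes with $\kappa$, that is, $D\sigma_3\kappa\sigma_3^{-1}=\sigma_3^{-1}\kappa\sigma_3D$. Hence $\{1\}(D\gamma-\gamma D)=D[g_3,\kappa]_q-[\kappa,g_3]_qD$. In components,
\[
\{1\}(d_{j'}-d_j)\,\Pi_{j'}\gamma\Pi_j=\bigl(d_{j'}(q\chi_j-q^{-1}\chi_{j'})-d_j(q\chi_{j'}-q^{-1}\chi_j)\bigr)\Pi_{j'}g_3\Pi_j .
\]
The scalar on the right is antisymmetric in $j,j'$. By \eqref{eq:chi}, it vanishes if $|j-j'|=1$. For $(j',j)=(s+1,s-1)$, it equals
\[
-q^{2(s^2+s+1)}\{1\}\{N\}\{N+1\}\{N+2\}\neq0 .
\]
With (a), it follows that $\gamma=\sum_j\Pi_j\gamma\Pi_j+\mu(G+G^*)$ for some scalar $\mu\neq0$. Using (a) again,
\[
0=\Pi_{s+2}(g_3\gamma-\gamma g_3)\Pi_{s-1}=\mu\,\Pi_{s+2}g_3G .
\]
The second identity in \eqref{eq:vanish} is obtained in the same way, with $\Pi_{s-2}$ and $\Pi_{s+1}$.

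\paragraph{Step 3: $G=0$.}
Suppose that $G\neq0$, and put $d_\pm=d_{s\pm1}$. In $\bA_4$, we have $e_1^{(1)}=e_1^{(1)}(\Pi_{s-1}+\Pi_{s+1})$. By (b), $De_1^{(1)}$ does not commute with $\sigma_3$. So $h=e_3^{(c)}De_3^{(c')}e_1^{(1)}$ is nonzero for some $c\neq c'$. Proposition \ref{prop:two}, applied to the regular module, gives $\{c,c'\}=\{m-1,m\}$ with $1\leq m\leq N$, and
\begin{equation}\label{eq:z1}
z=d_+d_-q^{2m^2-4}\quad\text{on }\bA_4h .
\end{equation}
Let $M$ be a simple quotient of the cyclic module $\bA_4h$. Let $\xi\neq0$ be the image of $h$, and let $X=e_1^{(1)}M$. Then $\xi\in X$ and $\sigma_3\xi=q_c\xi$. Applied to $\xi$, equation \eqref{eq:two} becomes
\[
(\sigma_3-q_{c'})D\xi=-q_{c'}(d_++d_-)\xi .
\]
So the span of $\xi$ and $D\xi$ is stable under $\sigma_3$ and $D$. If $D\xi=d_\pm\xi$, this equation gives $q_cd_\pm=-q_{c'}d_\mp$. That would mean that $q^{4N+4}$ equals $q^{2m}$ or $q^{-2m}$, which is false. The span is therefore a plane.

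By Proposition \ref{prop:basic} with the strands reversed, $X$ is irreducible under $\sigma_3$ and $D$. So $X$ is this plane. It follows that $W_{s-1}$ and $W_{s+1}$ each occur once in $M$, and that both $G$ and $G^*$ are nonzero on $M$.

By (b), the lines $e_1^{(2)}\Pi_{s+1}M$ and $e_1^{(2)}\Pi_{s-1}M$ are then the images of $Ge_1^{(2)}$ and $G^*e_1^{(2)}$. By (a) and \eqref{eq:vanish}, their sum is stable under $g_3$. On this plane, $D$ does not commute with $\sigma_3$. Proposition \ref{prop:two} with $a=2$ gives $z=d_+d_-q^{2m'^2-12}$ for some integer $m'$. Comparing with \eqref{eq:z1}, we get $m'^2=m^2+4$. This has no solution with $m\geq1$.

Hence $G=G^*=0$. By (a), $\sum_{j<s}\Pi_j$ commutes with $\sigma_3$ in $\bA_4$, and so in $\bA_n$ for $n\geq4$. Being central in $\A_3$, it also commutes with all the other generators. \qed

\end{document}
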